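\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}[Defn]{Remark}
\newtheorem{Example}[Defn]{Example}
\newtheorem{Defn-Remark}[Defn]{Definition and Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\medskip\noindent}
\renewcommand{\theenumi}{\alph{enumi}}

\allowdisplaybreaks[1]

\title[Berry--Esseen theorem with amalgamation]{The Berry--Esseen theorem for freeness with amalgamation}
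\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1, \ldots, X_n$ be centered self-adjoint operators in a tracial von Neumann algebra, free with amalgamation over an arbitrary subalgebra $\mc{B}$. Let $s$ be the $\mc{B}$-valued semicircular element with the same variance as their sum $S$. We prove that for all self-adjoint $a \in \mc{B}$ and all $2 \leq p \leq \infty$, the Wasserstein distance between the spectral distributions satisfies
\[
W_p(a + S, a + s) \leq C \Bigl( \sum_{j=1}^n \norm{X_j}_p^p \Bigr)^{1/p}
\]
with an absolute constant $C$. In particular, for bounded identically distributed summands, the operator-valued free central limit theorem holds in the L\'evy distance at the optimal rate $n^{-1/2}$. The rate obtained by Banna and Mai was $n^{-1/14}$. If the trace is replaced by an arbitrary state, the optimal uniform rate turns out to be $n^{-1/4}$. The main estimate can be phrased in terms of Anshelevich's two-state transformation $\Phi[\rho, \psi]$. We compare each summand with its semicircular counterpart while the second state $\psi$ is held fixed, and use a positivity property of subordination to add up the errors.
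\end{abstract}

\maketitle

\section{Introduction}

\noindent
Voiculescu proved in \cite{Voi95} that normalized sums $S_n = n^{-1/2}(x_1 + \ldots + x_n)$ of centered, identically distributed variables, free with amalgamation over an algebra $\mc{B}$, converge to a $\mc{B}$-valued semicircular element $s$. For $\mc{B} = \mf{C}$ the speed of convergence is well understood. Kargin \cite{Kar07} and Chistyakov and G\"otze \cite{CG08} found the Berry--Esseen rate $n^{-1/2}$, and Maejima and Sakuma \cite{MS26} recently obtained the classical Lyapunov bound for non-identical summands. The operator-valued question was raised by Speicher \cite{Spe07}. His paper and that of Mai and Speicher \cite{MS13} estimate Cauchy transforms away from the real axis, and Jekel and Liu \cite{JL20} construct non-tracial couplings of $S_n$ and $s$. The first bound on the L\'evy distance $L$ between the spectral distributions is due to Banna and Mai \cite{BM23}. In a tracial von Neumann algebra, they showed that
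\[
L(S_n, s) \leq C n^{-1/14},
\]
where $C$ depends on the second and fourth $\mc{B}$-valued moments. As far as we know this is still the best published rate for general $\mc{B}$, and the correct order has remained open. The difficulty is that the scalar proofs use the regularity of the semicircle law, while an operator-valued semicircular distribution need not have any regularity.

\br
In this paper we find the correct order. Let $X_1, \ldots, X_n$ be centered and free over $\mc{B}$, with arbitrary distributions, let $S$ be their sum, and let $s$ be semicircular with the same variance as $S$. We show that for every self-adjoint $a \in \mc{B}$,
\[
W_\infty(a + S, a + s) \leq 156 \max_j \norm{X_j}.
\]
In words, replacing the sum by a semicircular element moves every quantile by at most a constant times the norm of one summand. Nothing is assumed about $\mc{B}$, $a$, $n$ or the variance. It follows that $L(S_n, s) = O(n^{-1/2})$ for bounded variables, and the same rate holds for polynomials in several sums with coefficients in $\mc{B}$. For unbounded summands and $2 \leq p < \infty$ we obtain
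\[
W_p(a + S, a + s) \leq 312 \Bigl( \sum_j \norm{X_j}_p^p \Bigr)^{1/p}.
\]
This has the form of Sakhanenko's inequality \cite{Sak85} for independent real random variables, except that the constant does not grow with $p$. It gives the L\'evy rate $n^{-1/5}$ with a constant depending only on the scalar fourth moment. Both inequalities are sharp up to the values of the constants, which we have not optimized.

\br
Three natural strengthenings of the result are false. In the Kolmogorov distance, the convergence may be slower than any power of $n$. There need be no tracial coupling over $\mc{B}$ in which $S$ and $s$ are close, even in $L^2$, so the result is not a consequence of Weyl's inequality. Finally, for non-tracial states the optimal uniform L\'evy rate is $n^{-1/4}$.

\br
Our argument can be phrased in terms of the transformation $\Phi[\rho, \psi]$ which Anshelevich \cite{Ans08} extracted from the two-state theory of Bo{\.z}ejko, Leinert, and Speicher \cite{BLS96}, extending a map of Belinschi and Nica \cite{BN09}. In terms of Cauchy transforms and $R$-transforms, it is given by
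\begin{equation}
\label{Phi}
b - G_{\Phi[\rho, \psi]}(b)^{-1} = \mc{R}_\rho \bigl( G_\psi(b) \bigr).
\end{equation}
The left-hand side is called the self-energy. The idea in \cite{Ans08} is to separate the state $\rho$, which supplies the cumulants, from the state $\psi$, at which they are evaluated. Then $\Phi[\psi, \psi] = \psi$, free convolution in the first argument becomes Boolean convolution, and $\Phi[\rho, \psi]$ is positive for freely infinitely divisible $\rho$. It is also positive when $\rho$ is a free convolution factor of $\psi$, in which case it is a subordination distribution in the sense of Lenczewski \cite{Len07} and Nica \cite{Nic09}. So a free convolution $\psi = \rho_1 \boxplus \ldots \boxplus \rho_m$ splits into positive pieces,
\begin{equation}
\label{Splitting}
\psi = \Phi[\rho_1, \psi] \uplus \ldots \uplus \Phi[\rho_m, \psi].
\end{equation}
We let $\psi$ evolve from the distribution of $s$ to that of $S$. The flux of spectral mass through a point is then governed by the differences between the self-energies of $\Phi[\rho_j, \psi]$ and $\Phi[\gamma_j, \psi]$, where $\gamma_j$ is semicircular and the second state is the same in both. We bound the $j$th contribution by $\max_k \norm{X_k}$ times the share of the $j$th piece of \eqref{Splitting} in the density of $\psi$. The shares are positive, and add up to at most the whole density. So the mass moves at a bounded speed, however irregular the density may be.

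\br
Some ingredients are borrowed. Square-root interpolation is a standard device, used for matrix and free models in \cite{BBvH23,BvH24}. That a small semicircular summand bounds the Cauchy transform goes back, in the scalar case, to Biane \cite{Bia97}. Taking the imaginary part of a self-consistent equation to get a priori bounds is familiar from the work of Ajanki, Erd\H{o}s, and Kr\"uger \cite{AEK19}.

\br
Section~\ref{Section:Preliminaries} fixes the notation and states the results we quote. Section~\ref{Section:Self-energies} studies the pieces of \eqref{Splitting} and proves the estimate for one summand. The main theorems are in Section~\ref{Section:Distance}, followed by examples showing that they are sharp, and by an operator model which settles the non-tracial case.

\section{Preliminaries}
\label{Section:Preliminaries}

\subsection{Algebras and expectations}
Until Section~\ref{Subsec:Operator-models}, $\mc{M}$ is a von Neumann algebra with a faithful normal tracial state $\tau$, $\mc{B} \subset \mc{M}$ is a unital von Neumann subalgebra, and $E: \mc{M} \rightarrow \mc{B}$ is the trace-preserving conditional expectation. We write $\norm{Y}_p = \tau[\abs{Y}^p]^{1/p}$, and $\norm{Y}$ for the operator norm. The map $E$ extends to the orthogonal projection of $L^2(\mc{M})$ onto $L^2(\mc{B})$. An element $Y$ is \emph{centered} if $E[Y] = 0$.

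\br
Subalgebras $\mc{M}_j \supset \mc{B}$ are \emph{free over $\mc{B}$} if $E[y_1 y_2 \ldots y_k] = 0$ whenever the $y_i \in \mc{M}_{j(i)}$ are centered and $j(i) \neq j(i+1)$ for all $i$. Self-adjoint operators, possibly unbounded, or tuples of them, are free over $\mc{B}$ if the von Neumann algebras which they generate together with $\mc{B}$ are. The amalgamated free product of tracial von Neumann algebras, with respect to trace-preserving expectations, is again tracial. So we may enlarge $\mc{M}$ to include further free elements.

\subsection{Distances between distributions}
For a self-adjoint $Y$ affiliated with $\mc{M}$, let $\mu_Y$ be its spectral distribution with respect to $\tau$. Put $N_Y(x) = \mu_Y((x, \infty))$, and let $q_Y: (0,1) \rightarrow \mf{R}$ be the non-decreasing quantile function of $\mu_Y$. The Wasserstein distances are
\[
W_p(Y, Y') = \norm{q_Y - q_{Y'}}_{L^p(0,1)}, \qquad 1 \leq p \leq \infty.
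\]
They increase with $p$, and $W_1(Y, Y') = \int \abs{N_Y - N_{Y'}} \,dx$. Also, $W_\infty(Y, Y') \leq w$ if and only if
\begin{equation}
\label{W-infinity}
N_Y(x + w) \leq N_{Y'}(x) \leq N_Y(x - w) \qquad \text{for all } x \in \mf{R}.
\end{equation}
The L\'evy distance $L(Y, Y')$ is the infimum of those $\eps > 0$ for which
\[
N_Y(x + \eps) - \eps \leq N_{Y'}(x) \leq N_Y(x - \eps) + \eps \qquad \text{for all } x \in \mf{R}.
\]
It is symmetric. By \eqref{W-infinity} and Markov's inequality,
\begin{equation}
\label{Levy-W}
L \leq W_\infty, \qquad L^{p+1} \leq W_p^p.
\end{equation}

\br
For bounded $Y$, the number $N_Y(0)$ is the largest trace of a projection $e \in \mc{M}$ such that $\ip{\xi}{Y \xi} > 0$ for all non-zero $\xi$ in the range of $e$. This gives Sylvester's law of inertia, $N_{T^\ast Y T}(0) = N_Y(0)$ for invertible $T \in \mc{M}$. It also gives the first of the two standard inequalities
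\begin{equation}
\label{Weyl}
W_\infty(Y, Y') \leq \norm{Y - Y'}, \qquad W_2(Y, Y') \leq \norm{Y - Y'}_2.
\end{equation}
For the second, see \cite{BV01}. It extends by truncation to all self-adjoint $Y, Y' \in L^2(\mc{M})$.

\subsection{Semicircular elements}
Let $\mf{H}$ be the set of $b \in \mc{B}$ such that $\Im b = \frac{1}{2i}(b - b^\ast)$ is positive and invertible. The Cauchy transform of $Y \in \mc{M}^{sa}$ is $G_Y(b) = E[(b - Y)^{-1}]$, for $b \in \mf{H}$. The \emph{variance} of a centered $Y$ is the map $\beta \mapsto E[Y \beta Y]$ on $\mc{B}$. A family of self-adjoint elements is \emph{semicircular} over $\mc{B}$ if all its $\mc{B}$-valued free cumulants of order different from two vanish. A semicircular element $s$ with variance $\eta$ has $\norm{s} \leq 2 \norm{\eta(1)}^{1/2}$, and by Theorem~4.1.12 of \cite{Spe98},
\begin{equation}
\label{Dyson}
G_s(b)^{-1} = b - \eta \bigl( G_s(b) \bigr), \qquad b \in \mf{H}.
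\end{equation}
We reserve the symbol $s_0$ for a semicircular element whose variance is the identity map of $\mc{B}$. Thus $\norm{s_0} \leq 2$.

\br
Shlyakhtenko's construction \cite{Shl99}, applied to the $\mc{B}$-bimodule $L^2(\mc{M})$, produces a tracial von Neumann algebra containing $(\mc{B}, \tau)$, and in it a semicircular family $(s(Y))_{Y \in \mc{M}^{sa}}$ with
\[
E[s(Y) \beta s(Y')] = E[Y \beta Y'], \qquad \beta \in \mc{B}.
\]
The map $Y \mapsto s(Y)$ is real-linear and isometric for $\norm{\cdot}_2$, so it extends to all self-adjoint $Y \in L^2(\mc{M})$. For centered $Y$, bounded or not, $s(Y)$ is what we mean by the semicircular element with the same variance as $Y$.

\subsection{Subordination}
\label{Subsec:Subordination}
We use the following theorem of Voiculescu \cite{Voi00}, proved for $\mc{B} = \mf{C}$ by Biane \cite{Bia98}. Let $Y_1, Y_2 \in \mc{M}^{sa}$ be free over $\mc{B}$, and let $E_1$ be the trace-preserving conditional expectation onto the von Neumann algebra generated by $\mc{B}$ and $Y_1$. Then for each $b \in \mf{H}$ there is $\omega \in \mf{H}$ such that
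\[
E_1 \bigl[ (b - Y_1 - Y_2)^{-1} \bigr] = (\omega - Y_1)^{-1}.
\]

\section{Free sums and two-state self-energies}
\label{Section:Self-energies}

\noindent
Throughout this section $Y_1, \ldots, Y_m \in \mc{M}^{sa}$ are free over $\mc{B}$, $Y$ is their sum, and $b \in \mf{H}$. The dependence on $b$ is suppressed in the notation.

\begin{Defn-Remark}
\label{Defn:Self-energy}
Put
\[
R = (b - Y)^{-1}, \qquad G = E[R], \qquad Q = - \Im G.
\]
Since $- \Im R = R (\Im b) R^\ast$ is positive and invertible, so is $Q$. Hence $G$ is invertible, and we put $F = G^{-1}$, $P = \Im F$. Then
\begin{equation}
\label{Q-P}
Q = G P G^\ast = G^\ast P G,
\end{equation}
so $P$ is positive and invertible as well.

\br
Apply the subordination theorem to $Y_j$ and $Y - Y_j$. It shows that the conditional expectation of $R$ onto the algebra generated by $\mc{B}$ and $Y_j$ is $R_j = (\omega_j - Y_j)^{-1}$ for some $\omega_j \in \mf{H}$. We define the \emph{self-energy of $Y_j$ in $Y$} to be
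\[
h_j = \omega_j - F \in \mc{B},
\]
and also put
\[
D_j = - \Im h_j, \qquad A_j = \Im \omega_j, \qquad Z_j = Y_j - h_j.
\]
With this notation,
\begin{equation}
\label{R_j}
R_j = (F - Z_j)^{-1}, \qquad E[R_j] = G, \qquad P = A_j + D_j.
\end{equation}

\br
Let $\rho_j$ and $\psi$ be the $\mc{B}$-valued distributions of $Y_j$ and $Y$. Since $G = G_{Y_j}(\omega_j)$, we have $h_j = \omega_j - G_{Y_j}(\omega_j)^{-1}$, which equals $\mc{R}_{\rho_j}(G_\psi(b))$ for large $\Im b$. So by \eqref{Phi}, $h_j$ is the self-energy of $\Phi[\rho_j, \psi]$. Part (a) of the next lemma is the splitting \eqref{Splitting}, and part (b) is a quantitative form of the positivity of its pieces.
\end{Defn-Remark}

\begin{Lemma}
\label{Lemma:Self-energy}
The self-energies have the following properties.
\begin{enumerate}
\item
$E[Y_j R] = h_j G$, and $b - F = \sum_{j=1}^m h_j$.
\item
We have
\[
G D_j G^\ast = E \bigl[ (R_j - G) A_j (R_j - G)^\ast \bigr], \qquad
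G^\ast D_j G = E \bigl[ (R_j - G)^\ast A_j (R_j - G) \bigr].
\]
Moreover $D_j \geq 0$ and $\sum_{j=1}^m D_j \leq P$.
\item
If $Y_j$ is centered, then $h_j = E[Z_j R_j Z_j]$.
\item
If $Y_j$ is semicircular with variance $\eta$, then $h_j = \eta(G)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $Y_j R_j = \omega_j R_j - 1$,
\[
E[Y_j R] = E[Y_j R_j] = \omega_j G - 1 = h_j G.
\]
Therefore $1 = E[(b - Y) R] = (b - \sum_j h_j) G$, which proves (a).

\br
Apply $E$ to the identity $- \Im R_j = R_j A_j R_j^\ast$. Since $R_j - G$ is centered, we get
\[
Q = G A_j G^\ast + E \bigl[ (R_j - G) A_j (R_j - G)^\ast \bigr].
\]
Comparing with $Q = G (A_j + D_j) G^\ast$ gives the first formula in (b). The second follows in the same way from $- \Im R_j = R_j^\ast A_j R_j$. Either one shows that $D_j \geq 0$, and by part (a), $P = \Im b + \sum_j D_j$.

\br
For (c), substitute $Z_j = F - R_j^{-1}$ to get $Z_j R_j Z_j = F R_j F - F - Z_j$. The expectation of the right-hand side is $- E[Z_j] = h_j$. Part (d) is equation~\eqref{Dyson} at the point $\omega_j$.
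\end{proof}

\noindent
A small semicircular summand keeps $G$ and the $h_j$ bounded all the way to the boundary of $\mf{H}$.

\begin{Lemma}
\label{Lemma:A-priori}
Let $0 < \eps \leq \delta$, and suppose that one of the summands of $Y$ is $8 \delta s_0$. Then for all $b \in \mf{H}$,
\[
\norm{G} \leq \frac{1}{8 \delta}.
\]
If $Y_j$ is centered and $\norm{Y_j} \leq \eps$, then also $\norm{h_j} \leq \eps$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{Lemma:Self-energy}(d), the self-energy of $8 \delta s_0$ is $64 \delta^2 G$. So part (b) of that lemma gives $64 \delta^2 Q \leq P$. Let
\[
T_1 = P^{-1/2} G P^{1/2}, \qquad T_2 = P^{-1/2} G^\ast P^{1/2}.
\]
By \eqref{Q-P}, $T_1 T_1^\ast = T_2 T_2^\ast = P^{-1/2} Q P^{-1/2} \leq (8 \delta)^{-2}$. The positive operator $G^\ast G$ is similar to $T_2 T_1$. Therefore its spectral radius, which is $\norm{G}^2$, is at most $(8 \delta)^{-2}$.

\br
Now suppose that $\norm{h_j} \leq \eps$ at some point of $\mf{H}$. At that point $\norm{Z_j} \leq 2 \eps$ and $\norm{Z_j G} \leq \frac{1}{4}$, so $R_j = G (1 - Z_j G)^{-1}$ has norm at most $\frac{1}{6 \delta}$. By Lemma~\ref{Lemma:Self-energy}(c),
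\[
\norm{h_j} \leq \frac{4 \eps^2}{6 \delta} \leq \frac{2}{3} \eps.
\]
Thus $\norm{h_j}$ takes no values in $(\frac{2}{3} \eps, \eps]$. On the other hand, $h_j = E[Y_j R] F$ is continuous on the ray $\{b + iy : y \geq 0\}$. As $y \rightarrow \infty$ we have $R = (iy)^{-1} + O(y^{-2})$, so $E[Y_j R] = O(y^{-2})$, $F = O(y)$, and $h_j \rightarrow 0$. It follows that $\norm{h_j} \leq \frac{2}{3} \eps$ on the whole ray.
\end{proof}

\noindent
If $\gamma_j$ is the semicircular distribution with the same variance as $Y_j$, the self-energy of $\Phi[\gamma_j, \psi]$ is $E[Y_j G Y_j]$. The next proposition compares it with $h_j$. Only the imaginary part of the error is estimated, and this is what allows a bound in terms of $D_j$.

\begin{Prop}
\label{Prop:One-summand}
Let $0 < \eps \leq \delta$, and suppose that one of the summands of $Y$ is $8 \delta s_0$. Let $Y_j$ be centered with $\norm{Y_j} \leq \eps$, and put
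\[
e_j = \tau[h_j G] - \tau[Y_j G Y_j G].
\]
Then
\[
\abs{\Im e_j} \leq 62 \, \eps \bigl( \tau[G D_j G^\ast] + \tau[G^\ast D_j G] \bigr).
\]
\end{Prop}

\begin{proof}
Write $h, D, A, Z$ for $h_j, D_j, A_j, Z_j$, and define $\alpha \geq 0$ by
\[
\alpha^2 = \max \bigl( \tau[G D G^\ast], \tau[G^\ast D G] \bigr).
\]
The symbol $T^\#$ will stand for either $T$ or $T^\ast$, chosen independently at each occurrence. By Lemma~\ref{Lemma:A-priori},
\begin{equation}
\label{Norms}
\norm{h} \leq \eps, \qquad \norm{Z} \leq 2 \eps, \qquad \norm{Z} \norm{G} \leq \tfrac{1}{4}, \qquad \norm{D} \norm{Q} \leq \tfrac{1}{8}.
\end{equation}
We first show that
\begin{equation}
\label{L2-bounds}
\norm{G^\# D^{1/2}}_2 \leq \alpha, \qquad \norm{G^\# Z^\# Q^{1/2}}_2 \leq 2 \alpha, \qquad \norm{G^\# h^\# Q^{1/2}}_2 \leq 2 \alpha.
\end{equation}
The first inequality is the definition of $\alpha$. For the second, \eqref{R_j} gives $(1 - G Z) R_j = G$, and so
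\[
G Z G = (1 - G Z)(R_j - G).
\]
By Lemma~\ref{Lemma:Self-energy}(b), $\norm{(R_j - G) A^{1/2}}_2 \leq \alpha$. Using $Q = G (A + D) G^\ast$, we get
\[
\norm{G Z Q^{1/2}}_2^2 = \norm{G Z G A^{1/2}}_2^2 + \norm{G Z G D^{1/2}}_2^2 \leq \frac{25}{16} \alpha^2 + \frac{1}{16} \alpha^2.
\]
The same bound holds for $\norm{G^\ast Z^\ast Q^{1/2}}_2^2$. To see this, replace $G, Z, R_j$ by their adjoints, and use $Q = G^\ast (A + D) G$ and the second formula in Lemma~\ref{Lemma:Self-energy}(b). For the two remaining choices of adjoints, note that $Z - Z^\ast = 2 i D$ and
\[
\norm{G^\# D Q^{1/2}}_2 \leq \alpha \norm{D}^{1/2} \norm{Q}^{1/2} \leq \frac{\alpha}{\sqrt{8}}.
\]
Since $\sqrt{26}/4 + 2/\sqrt{8} < 2$, this proves the second inequality in \eqref{L2-bounds}. The third follows from it by applying $E$, because $E[Z] = - h$. By taking adjoints, the bounds \eqref{L2-bounds} also hold with the factors in the reverse order.

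\br
Next we expand $e_j$. By Lemma~\ref{Lemma:Self-energy}(c) and $R_j = G (1 - Z G)^{-1}$,
\[
\tau[h G] = \tau[Z R_j Z G] = \sum_{k=2}^\infty \tau[(Z G)^k].
\]
Since $Y_j$ is centered, $\tau[(Z G)^2] = \tau[(Y_j G)^2] + \tau[(h G)^2]$. Therefore
\begin{equation}
\label{Expansion}
e_j = \tau[(h G)^2] + \sum_{k=3}^\infty \tau[(Z G)^k].
\end{equation}

\br
Let $k \geq 3$. Because $\tau$ is a trace, the complex conjugate of $\tau[(Z G)^k]$ is $\tau[(Z^\ast G^\ast)^k]$. Pass from one word to the other by changing one letter at a time, using $Z - Z^\ast = 2 i D$ and $G - G^\ast = - 2 i Q$. After cyclic rotations, this expresses $\Im \tau[(Z G)^k]$ as a sum of $k$ terms of each of the two forms
\[
\tau \bigl[ (D^{1/2} G^\#) \, T \, (G^\# D^{1/2}) \bigr], \qquad
- \tau \bigl[ (Q^{1/2} Z^\# G^\#) \, T' \, (G^\# Z^\# Q^{1/2}) \bigr].
\]
Here $T$ is a product of $k-1$ factors $Z^\#$ and $k-2$ factors $G^\#$, and $T'$ is a product of $k-2$ factors $Z^\#$ and $k-3$ factors $G^\#$. By \eqref{Norms}, $\norm{T} \leq 2 \eps \, 4^{2-k}$ and $\norm{T'} \leq 2 \eps \, 4^{3-k}$. So \eqref{L2-bounds} and the Cauchy--Schwarz inequality give
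\[
\sum_{k=3}^\infty \abs{\Im \tau[(Z G)^k]} \leq \Bigl( \frac{1}{2} + 8 \Bigr) \eps \alpha^2 \sum_{k=3}^\infty k \, 4^{3-k} = \frac{17}{2} \cdot \frac{40}{9} \, \eps \alpha^2 \leq 38 \, \eps \alpha^2.
\]

\br
In the same way, $- \Im \tau[(h G)^2]$ is a sum of two terms of each of the forms
\[
\tau \bigl[ (D^{1/2} G^\#) \, h^\# \, (G^\# D^{1/2}) \bigr], \qquad
\tau \bigl[ Q^{1/2} h^\# (G^\# h^\# Q^{1/2}) \bigr].
\]
A term of the first form is bounded by $\eps \alpha^2$. In a term of the second form, replace the first factor $h^\#$ using
\[
h = E \bigl[ Z G \, (1 - Z G)^{-1} Z \bigr] \quad \text{or} \quad h^\ast = E \bigl[ Z^\ast G^\ast \, (1 - Z^\ast G^\ast)^{-1} Z^\ast \bigr],
\]
both of which come from Lemma~\ref{Lemma:Self-energy}(c). The other factors lie in $\mc{B}$, so $E$ may be dropped under the trace. The term becomes
\[
\tau \bigl[ (Q^{1/2} Z^\# G^\#) \, T'' \, (G^\# h^\# Q^{1/2}) \bigr], \qquad \norm{T''} \leq \frac{8}{3} \eps,
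\]
and is bounded by $\frac{32}{3} \eps \alpha^2$. Thus $\abs{\Im \tau[(h G)^2]} \leq (2 + \frac{64}{3}) \eps \alpha^2 \leq 24 \, \eps \alpha^2$. By \eqref{Expansion}, $\abs{\Im e_j} \leq 62 \, \eps \alpha^2$.
\end{proof}

\section{The distance to the semicircular element}
\label{Section:Distance}

\subsection{Bounded summands}

\begin{Thm}
\label{Thm:Bounded}
Let $X_1, \ldots, X_n \in \mc{M}^{sa}$ be centered and free over $\mc{B}$, with $\norm{X_j} \leq \delta$. Let $S = X_1 + \ldots + X_n$ and $s = s(S)$. Then for every $a \in \mc{B}^{sa}$,
\[
W_\infty(a + S, a + s) \leq 156 \, \delta.
\]
\end{Thm}

\begin{proof}
We may assume that $\delta > 0$. By freeness, the variance of $s$ is
\[
\eta(\beta) = E[S \beta S] = \sum_{j=1}^n E[X_j \beta X_j].
\]
Enlarge $\mc{M}$ so that $X_1, \ldots, X_n, s, s_0$ lie in it and are free over $\mc{B}$. For $0 \leq t \leq 1$, let
\[
Y(t) = t X_1 + \ldots + t X_n + \sqrt{1 - t^2} \, s + 8 \delta s_0.
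\]
Fix $y > 0$, and using the principal branch of the logarithm, define
\[
u(t, x) = \Im \tau \bigl[ \log(x + iy - a - Y(t)) \bigr].
\]
This function is continuous on $[0,1] \times \mf{R}$ and smooth for $0 < t < 1$. For such $t$, we apply Section~\ref{Section:Self-energies} to the $n+2$ summands of $Y(t)$ at the point $b = x + iy - a$, with $Y_j = t X_j$ for $j \leq n$.

\br
First,
\[
\partial_x u = \Im \tau[R] = - \tau[Q].
\]
Next, since $\tau$ is a trace,
\[
\partial_t \, \tau \bigl[ \log(b - Y(t)) \bigr] = - \tau[Y'(t) R] = - \sum_{j=1}^n \tau[X_j R] + \frac{t}{\sqrt{1 - t^2}} \, \tau[s R].
\]
By parts (a) and (d) of Lemma~\ref{Lemma:Self-energy},
\[
t \, \tau[X_j R] = \tau[h_j G], \qquad \sqrt{1 - t^2} \, \tau[s R] = (1 - t^2) \, \tau[\eta(G) G].
\]
Also $t^2 \tau[\eta(G) G] = \sum_{j=1}^n \tau[Y_j G Y_j G]$. So we arrive at the evolution equation
\[
\partial_t u = - \frac{1}{t} \sum_{j=1}^n \Im e_j.
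\]
Apply Proposition~\ref{Prop:One-summand} with $\eps = t \delta$. Since $\sum_{j=1}^n D_j \leq P$, equation~\eqref{Q-P} gives
\[
\abs{\partial_t u} \leq 62 \, \delta \bigl( \tau[G P G^\ast] + \tau[G^\ast P G] \bigr) = 124 \, \delta \, \tau[Q] = - w \, \partial_x u,
\]
where $w = 124 \, \delta$. Therefore $u(t, x + w t)$ is non-increasing in $t$, and $u(t, x - w t)$ is non-decreasing. In particular,
\[
u(1, x + w) \leq u(0, x) \leq u(1, x - w).
\]

\br
As $y \downarrow 0$, $u(t, x) \rightarrow \pi N_{a + Y(t)}(x)$ unless $x$ is an atom of $\mu_{a + Y(t)}$. So \eqref{W-infinity} holds for the pair $a + Y(1)$, $a + Y(0)$ outside a countable set of $x$, and then for all $x$ by right continuity. That is,
\[
W_\infty(a + S + 8 \delta s_0, \, a + s + 8 \delta s_0) \leq 124 \, \delta.
\]
By \eqref{Weyl}, removing $8 \delta s_0$ from either operator changes the distance by at most $16 \, \delta$.
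\end{proof}

\begin{Cor}
\label{Cor:Bounded}
Let $a \in \mc{B}^{sa}$.
\begin{enumerate}
\item
Let $x_1, x_2, \ldots \in \mc{M}^{sa}$ be centered and free over $\mc{B}$, with a common variance and $\norm{x_j} \leq r$. Let $S_n = n^{-1/2} (x_1 + \ldots + x_n)$ and $s = s(x_1)$. Then
\[
L(a + S_n, a + s) \leq W_\infty(a + S_n, a + s) \leq \frac{156 \, r}{\sqrt{n}}.
\]
\item
In Theorem~\ref{Thm:Bounded}, the spectra of $a + S$ and $a + s$ are within Hausdorff distance $156 \, \delta$. If $x$ is farther than $156 \, \delta$ from one of them, then $N_{a + S}(x) = N_{a + s}(x)$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (a), take $X_j = n^{-1/2} x_j$ and use \eqref{Levy-W}. Part (b) follows from \eqref{W-infinity}, since for a faithful trace the spectrum of $Y$ is the support of $\mu_Y$.
\end{proof}

\noindent
Since $\mc{B}$ and $a$ are arbitrary, the theorem also covers the multivariate central limit theorem with amalgamation considered in \cite{BM23}.

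\begin{Cor}
\label{Cor:Polynomials}
Let $f$ be a self-adjoint non-commutative polynomial in $d$ variables and in finitely many fixed self-adjoint elements of $\mc{B}$. Let $(X_{j1}, \ldots, X_{jd})$, $j = 1, \ldots, n$, be tuples of centered self-adjoint elements, free over $\mc{B}$, with $\norm{X_{jk}} \leq \delta$. Suppose that the sums $S_k = \sum_j X_{jk}$ have norm at most $r$. Then
\[
W_\infty \bigl( f(S_1, \ldots, S_d), \, f(s(S_1), \ldots, s(S_d)) \bigr) \leq C \delta,
\]
where $C$ depends only on $f$ and $r$.
\end{Cor}

\begin{proof}
We use the self-adjoint linearization of \cite{And13,BMS17}, treating the fixed elements of $\mc{B}$ as additional variables. It gives an integer $l$, an element $c_0 \in M_l(\mc{B})^{sa}$ and matrices $c_1, \ldots, c_d \in M_l(\mf{C})^{sa}$ such that
\[
\Lambda(\mb{y}) = c_0 + \sum_{k=1}^d c_k \otimes y_k = \begin{pmatrix} 0 & v(\mb{y})^\ast \\ v(\mb{y}) & H(\mb{y}) \end{pmatrix}, \qquad f = - v^\ast H^{-1} v,
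\]
where $H$ has size $l - 1$ and its inverse has polynomial entries. Denote the two tuples in the statement by $\mb{S}$ and $\mb{s}$. Their entries have norm at most $2r$. So there is $K \geq 1$, depending only on $f$ and $r$, which bounds $\norm{v(\mb{y})}$ and $\norm{H(\mb{y})^{-1}}$ for $\mb{y} = \mb{S}, \mb{s}$. For real $\eps$ with $\abs{\eps} \leq \frac{1}{2K}$, put
\[
f_\eps = - \eps - v^\ast (H - \eps)^{-1} v.
\]
Then $\norm{f_\eps(\mb{y}) - f(\mb{y})} \leq (1 + 2 K^4) \abs{\eps}$.

\br
For a self-adjoint operator matrix $T$, let $\iota(T) = (\Tr \otimes \tau)[\chf{(0, \infty)}(T)]$. This number is constant along continuous paths of invertible self-adjoint operators. Using the paths $H(\mb{y}) - t \eps$ and $H(t \mb{y})$, we see that $\iota(H(\mb{y}) - \eps) = \iota(H(0))$. So by the Schur complement formula and Sylvester's law, for all $x \in \mf{R}$,
\begin{equation}
\label{Inertia}
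\iota \bigl( \Lambda(\mb{y}) - x e_{11} - \eps \bigr) = N_{f_\eps(\mb{y})}(x) + \iota(H(0)).
\end{equation}

\br
The elements $\sum_k c_k \otimes X_{jk}$ are centered and free over $M_l(\mc{B})$, and $\sum_k c_k \otimes s(S_k)$ is semicircular over $M_l(\mc{B})$ with the same variance as their sum. Take $\eps = 156 \, \delta \sum_{k=1}^d \norm{c_k}$. If $\eps > \frac{1}{2K}$, the claim holds with a large enough $C$, because $\norm{f(\mb{S})}$ and $\norm{f(\mb{s})}$ are bounded in terms of $f$ and $r$. Otherwise, apply Theorem~\ref{Thm:Bounded} with $a = c_0 - x e_{11}$. Together with \eqref{W-infinity} and \eqref{Inertia}, it gives
\[
N_{f_\eps(\mb{S})}(x) \leq N_{f(\mb{s})}(x) \leq N_{f_{-\eps}(\mb{S})}(x) \qquad \text{for all } x.
\]
By \eqref{Weyl}, $W_\infty(f(\mb{S}), f(\mb{s})) \leq (1 + 2 K^4) \eps$.
\end{proof}

\noindent
For normalized sums of bounded, identically distributed tuples, $r$ stays bounded by Corollary~\ref{Cor:Bounded}(a), and the rate is again $n^{-1/2}$.

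\begin{Example}[Jacobi matrices on trees]
\label{Example:Trees}
Take a simple graph on $\{1, \ldots, l\}$, with real edge weights $w_{uv} = w_{vu}$ and real potentials $a_u$. Let $\lambda_{uv}$, indexed by the edges with $u < v$, be the canonical unitary generators of a free group von Neumann algebra $\mc{N}$. Let $\mc{B}$ be the algebra of scalar diagonal matrices in $\mc{M} = M_l(\mf{C}) \otimes \mc{N}$, and put
\[
a = \sum_u a_u e_{uu}, \qquad X_{uv} = w_{uv} \bigl( e_{uv} \otimes \lambda_{uv} + e_{vu} \otimes \lambda_{uv}^\ast \bigr).
\]
The $X_{uv}$ are centered and free over $\mc{B}$, since an alternating product of centered elements involves only non-trivial reduced words. The moments of $a + S$ count weighted closed walks in the universal cover of the graph. So $\mu_{a + S}$ is the density of states of the periodic Jacobi matrix on the cover, see \cite{ABS20,GVK23}. By \eqref{Dyson}, the Cauchy transform of $\mu_{a + s}$ is $\frac{1}{l} \sum_u g_u(z)$, where
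\[
\frac{1}{g_u(z)} = z - a_u - \sum_{v \sim u} w_{uv}^2 \, g_v(z).
\]
This is the quadratic vector equation of \cite{AEK19}. Theorem~\ref{Thm:Bounded} says that it locates every quantile of the density of states to within $156 \max \abs{w_{uv}}$, whatever the degrees and the potentials are.
\end{Example}

\subsection{Unbounded summands}

\begin{Thm}
\label{Thm:Unbounded}
Let $X_1, \ldots, X_n \in L^2(\mc{M})$ be self-adjoint, centered, and free over $\mc{B}$. Let $S$ be their sum, $s = s(S)$, and $a \in \mc{B}^{sa}$.
\begin{enumerate}
\item
For every $r > 0$,
\[
\int_0^1 \bigl( \abs{q_{a + S}(\theta) - q_{a + s}(\theta)} - 312 \, r \bigr)_+^2 \,d\theta \leq 4 \sum_{j=1}^n \tau \bigl[ (\abs{X_j} - r)_+^2 \bigr].
\]
\item
For $2 \leq p < \infty$,
\begin{align*}
W_p(a + S, a + s) & \leq 312 \Bigl( \sum_{j=1}^n \norm{X_j}_p^p \Bigr)^{1/p}, \\
L(a + S, a + s) & \leq 312 \Bigl( \sum_{j=1}^n \norm{X_j}_p^p \Bigr)^{1/(p+1)}.
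\end{align*}
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\chi(x) = \max(-r, \min(x, r))$, and put
\[
X_j' = \chi(X_j) - E[\chi(X_j)], \qquad S' = \sum_{j=1}^n X_j', \qquad s' = s(S').
\]
The $X_j'$ are centered and free over $\mc{B}$, and $\norm{X_j'} \leq 2r$. The difference $X_j - X_j'$ is the projection of $X_j - \chi(X_j)$ onto the orthogonal complement of $L^2(\mc{B})$. By freeness these differences are mutually orthogonal, so
\[
\norm{s - s'}_2^2 = \norm{S - S'}_2^2 \leq \sum_{j=1}^n \tau \bigl[ (\abs{X_j} - r)_+^2 \bigr].
\]
Let $g = q_{a + S} - q_{a + s}$ and $\tilde{g} = q_{a + S'} - q_{a + s'}$. By Theorem~\ref{Thm:Bounded}, $\abs{\tilde{g}} \leq 312 \, r$, and so $(\abs{g} - 312 \, r)_+ \leq \abs{g - \tilde{g}}$. By \eqref{Weyl}, $\norm{g - \tilde{g}}_{L^2} \leq \norm{S - S'}_2 + \norm{s - s'}_2$. This proves (a).

\br
For $p > 2$ and $x \geq 0$,
\[
\int_0^\infty (x - r)_+^2 \, r^{p-3} \,dr = \frac{2 x^p}{p (p-1) (p-2)}.
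\]
So integrating (a) against $r^{p-3} \,dr$ gives
\[
312^{2-p} \int_0^1 \abs{g}^p \,d\theta \leq 4 \sum_{j=1}^n \norm{X_j}_p^p.
\]
For $p = 2$ the same inequality follows by letting $r \downarrow 0$. This proves the first bound in (b), and the second follows from \eqref{Levy-W}.
\end{proof}

\begin{Remark}[Lyapunov, Lindeberg, and Rosenthal bounds]
For $X_j = n^{-1/2} x_j$ with $\norm{x_j}_p$ bounded, part (b) gives the L\'evy rate $n^{-(p-2)/(2p+2)}$. This is $n^{-1/8}$ under a third moment and $n^{-1/5}$ under a fourth.

\br
Part (a) implies that
\[
W_2(a + S, a + s) \leq 312 \, r + 2 \Bigl( \sum_j \tau \bigl[ X_j^2 \chf{(r, \infty)}(\abs{X_j}) \bigr] \Bigr)^{1/2}.
\]
So for a triangular array, the scalar Lindeberg condition implies $W_2(a + S, a + s) \rightarrow 0$. Here $\mc{B}$ and $a$ may change from row to row, and the total variance need not stay bounded.

\br
Finally, since $\norm{Y}_p = \norm{q_Y}_{L^p}$,
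\[
\bigl\vert \, \norm{a + S}_p - \norm{a + s}_p \bigr\vert \leq 312 \Bigl( \sum_j \norm{X_j}_p^p \Bigr)^{1/p}.
\]
The free Rosenthal inequality of Junge, Parcet, and Xu \cite{JPX07} determines $\norm{S}_p$ up to a constant factor. The estimate above identifies the main term exactly.
\end{Remark}

\subsection{Sharpness}

\begin{Prop}
\label{Prop:Sharp}
The preceding estimates have the correct order, already for $a = 0$.
\begin{enumerate}
\item
For every $n$ and $p$, each of the inequalities in Theorem~\ref{Thm:Bounded} and Theorem~\ref{Thm:Unbounded}(b) is attained up to an absolute constant. The summands may be taken identically distributed, with the right-hand side arbitrarily small.
\item
In Corollary~\ref{Cor:Bounded}(a), let $\mc{B} = \mf{C}$, and let the $x_j$ be identically distributed with $\tau[x_1^3] \neq 0$. Then $L(S_n, s) \geq c \, n^{-1/2}$ for some $c > 0$ and all $n$.
\end{enumerate}
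\end{Prop}

\begin{proof}
Fix $\delta, w \in (0, 1]$. In a tracial von Neumann algebra $\mc{N}$, take free variables $y_1, \ldots, y_n$ which assume each of the values $\pm \delta$ with probability $\frac{1}{4n}$ and vanish otherwise. Let $\mc{M} = \mc{N} \oplus \mf{C}$ and $\mc{B} = \mf{C} \oplus \mf{C}$, where the two summands have traces $w$ and $1 - w$, and the second is omitted if $w = 1$. Put $X_j = y_j \oplus 0$. Then
\[
\norm{X_j} = \delta, \qquad \sum_j \norm{X_j}_p^p = \tfrac{1}{2} w \delta^p.
\]
The sum of the $y_j$ has a symmetric distribution, and its support projection has trace at most $\frac{1}{2}$. The semicircle law with the same variance $\delta^2/2$ has density at most $\frac{1}{2 \delta}$. So for $x \geq 0$,
\[
N_S(x) \leq \frac{w}{4}, \qquad N_s(x) \geq w \Bigl( \frac{1}{2} - \frac{x}{2 \delta} \Bigr).
\]
For $w = 1$, integrating over $0 \leq x \leq \delta/2$ gives $W_p(S, s) \geq W_1(S, s) \geq \delta/16$. For $w = \delta$, the inequality $N_s(\eps) - \eps \leq N_S(0)$ forces $\eps \geq \delta/6$, so that $L(S, s) \geq \delta/6$. This proves (a).

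\br
In (b), all the distributions are supported in a fixed interval $[-K, K]$, on which $W_1 \leq (2K + 2) L$. Therefore
\[
n^{-1/2} \abs{\tau[x_1^3]} = \abs{\tau[S_n^3] - \tau[s^3]} \leq 3 K^2 (2K + 2) \, L(S_n, s). \qedhere
\]
\end{proof}

\begin{Example}[Kolmogorov distance]
Let $\mc{B} = \ell^\infty(\mf{N})$ and $\mc{M} = \bigoplus_{k \geq 1} \mc{N}_k$, where the $k$th summand has trace $\frac{1}{k(k+1)}$. Let the components of $x_1, x_2, \ldots$ in $\mc{N}_k$ be free, assume each of the values $\pm 1$ with probability $2^{-k-2}$, and vanish otherwise. The $x_j$ are bounded, centered, identically distributed, and free over $\mc{B}$. The limit $\mu_s$ is a mixture of non-degenerate semicircle laws, so it has no atoms. But in every summand with $2^k \geq n$, the kernel of $S_n$ has relative trace at least $\frac{1}{2}$. Hence for $n \geq 2$,
\[
\mu_{S_n}(\{0\}) \geq \frac{1}{2 \lceil \log_2 n \rceil}.
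\]
So for general $\mc{B}$ there is no power rate of convergence in the Kolmogorov distance.
\end{Example}

\subsection{Operator models}
\label{Subsec:Operator-models}
We now drop the trace. Let $\mc{B} \subset \mc{A}$ be a unital inclusion of $C^\ast$-algebras with a conditional expectation $E$. For a state $\phi$ on $\mc{B}$, let $L_\phi$ denote the L\'evy distance between spectral distributions taken with respect to $\phi \circ E$. The model below is built from creation, annihilation and gauge operators, as are those in \cite{Ans08}. For identically distributed summands, couplings in the operator norm were obtained earlier in \cite{JL20}.

\begin{Thm}
\label{Thm:Non-tracial}
Let $X_1, \ldots, X_n \in \mc{A}^{sa}$ be centered and free over $\mc{B}$, with $\norm{X_j} \leq \delta$. Let $S$ be their sum, and $s$ a semicircular element with the same variance.
\begin{enumerate}
\item
For every state $\phi$ on $\mc{B}$ and every $a \in \mc{B}^{sa}$,
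\[
L_\phi(a + S, a + s) \leq \sqrt{6 \delta}.
\]
\item
There is $c > 0$ with the following property. For all large $n$, with $\mc{B} = M_2(\mf{C})$ and $\delta = n^{-1/2}$, one can choose $\phi$, $a$, and identically distributed $X_j$ so that
\[
L_\phi(a + S, a + s) \geq c \, n^{-1/4}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\mc{H}_j$ be the Hilbert $\mc{B}$-bimodule obtained from the centered elements of $C^\ast(\mc{B}, X_j)$, with the inner product $E[y^\ast y']$. Let $\xi_j \in \mc{H}_j$ be the image of $X_j$, and let $T_j$ be the compression to $\mc{H}_j$ of left multiplication by $X_j$. Consider the full Fock module
\[
\mc{F} = \mc{B} \oplus \bigoplus_{k \geq 1} \ \bigoplus_{j(1), \ldots, j(k)} \mc{H}_{j(1)} \otimes_{\mc{B}} \ldots \otimes_{\mc{B}} \mc{H}_{j(k)}
\]
with its vacuum expectation. Let $\ell_j$ be the creation operator of $\xi_j$, and $\Pi_j$ the projection onto the summands with $j(1) = j$. Let $T$ act as $T_{j(1)}$ on the first tensor factor and as zero on $\mc{B}$. Put
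\[
\tilde{s} = \sum_j (\ell_j + \ell_j^\ast), \qquad
\tilde{X}_j = \ell_j (1 - \Pi_j) + (1 - \Pi_j) \ell_j^\ast + T \Pi_j, \qquad
\tilde{S} = \sum_j \tilde{X}_j.
\]
Then $\tilde{s}$ has the same $\mc{B}$-valued distribution as $s$. The summands in which consecutive indices differ form, together with $\mc{B}$, the amalgamated free product module. It is invariant under $\mc{B}$ and the $\tilde{X}_j$, and on it $\tilde{X}_j$ acts as $X_j$ does in the free product representation. So $\tilde{S}$ has the same $\mc{B}$-valued distribution as $S$. Moreover,
\[
\tilde{S} - \tilde{s} = T - V - V^\ast, \qquad V = \sum_j \ell_j \Pi_j.
\]
Since $\norm{T} \leq \delta$ and $V^\ast V = \sum_j \Pi_j E[X_j^2] \Pi_j \leq \delta^2$, we get $\norm{\tilde{S} - \tilde{s}} \leq 3 \delta$.

\br
Compose $\phi$ with the vacuum expectation, and pass to the GNS representation of this state, with unit vector $\Omega$. For $x \in \mf{R}$ and $\eps > 0$, let
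\[
e = \chf{(x + \eps, \infty)}(a + \tilde{S}), \qquad e' = \chf{(x, \infty)}(a + \tilde{s}).
\]
The Davis--Kahan inequality (see Section~VII.3 of \cite{Bha97}) states that $\norm{e (1 - e')} \leq \norm{\tilde{S} - \tilde{s}}/\eps$. Hence $\norm{e \Omega} \leq \norm{e' \Omega} + 3 \delta/\eps$, and so
\[
\norm{e \Omega}^2 - \norm{e' \Omega}^2 \leq 6 \delta/\eps.
\]
The same holds with $\tilde{S}$ and $\tilde{s}$ interchanged. Taking $\eps = \sqrt{6 \delta}$ proves (a).

\br
For (b), let $\sigma = n^{-1/4}$, so that $\delta = \sigma^2$. Let $p_1, \ldots, p_n$ be free projections of trace $\sigma^2$ in a tracial von Neumann algebra $(\mc{N}, \tau)$, and put $z = \sigma \sum_j (p_j - \sigma^2)$. The number of non-crossing partitions of $k$ points and the absolute values of their M\"obius function are at most $4^k$, see \cite{NS06}. So the $k$th free cumulant of $p_j$ is at most $16^k \sigma^2$ in absolute value. Thus the free cumulants of $z$ satisfy
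\[
\kappa_1 = 0, \qquad \kappa_3 = \sigma (1 - \sigma^2)(1 - 2 \sigma^2), \qquad \abs{\kappa_k} \leq 16^k \sigma^{k-2} \quad (k \geq 2).
\]
By the moment-cumulant formula $\abs{\tau[z^k]} \leq 64^k$, so $\norm{z} \leq 64$. For odd $k$, a partition without singletons has a class with at least three elements, so $\abs{\tau[z^k]} \leq 64^k \sigma$. The odd function
\[
g(x) = \frac{x}{\sqrt{1 + x^2}} = x - \frac{x^3}{2} + \ldots
\]
has Taylor coefficients bounded by $1$, and $\tau[z^3] \geq \sigma/2$ for large $n$. Therefore for a sufficiently large absolute constant $K$,
\[
\tau[g(z/K)] \leq - \frac{\sigma}{4 K^3} + \sigma \sum_{k \geq 5} \Bigl( \frac{64}{K} \Bigr)^k \leq - \frac{\sigma}{8 K^3}.
\]
Now take $\mc{A} = M_2(\mf{C}) \otimes \mc{N}$, $E = \mathrm{id} \otimes \tau$, $\phi[\beta] = \beta_{11}$, and
\[
X_j = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} \otimes \delta (p_j - \sigma^2), \qquad
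a = \sigma \begin{pmatrix} 0 & K \\ K & 0 \end{pmatrix}, \qquad
a + S = \sigma \begin{pmatrix} z & K \\ K & -z \end{pmatrix}.
\]
Since $(a + S)^2 = \sigma^2 (K^2 + z^2)$, the operator $a + S$ has no spectrum in $(- K \sigma, K \sigma)$, and the upper left entry of its sign is $g(z/K)$. So its distribution gives mass $\frac{1}{2} + \frac{1}{2} \tau[g(z/K)]$ to the positive half-line. The operator $a + s$ has the same form, with $z$ replaced by a centered semicircular variable. It has no spectrum in the same interval, and the corresponding mass is $\frac{1}{2}$. Hence $L_\phi(a + S, a + s) \geq \sigma/(16 K^3)$.
\end{proof}

\begin{Remark}[Absence of a tracial model]
If $\tilde{S}$ and $\tilde{s}$ could be placed in a tracial algebra, Theorem~\ref{Thm:Bounded} would follow from \eqref{Weyl}. In general there is no such model. In Example~\ref{Example:Trees}, take the complete graph with $w_{uv} = l^{-1/2}$. Let $\tilde{S}$ and $\tilde{s}$ be any self-adjoint elements of a tracial von Neumann algebra containing $(\mc{B}, \tau)$ which have the same $\mc{B}$-valued distributions as $S$ and $s$. The maps
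\[
Y \mapsto e_{uu} Y e_{vv} + e_{vv} Y e_{uu}, \qquad u < v,
\]
are mutually orthogonal projections in $L^2$. The projection $e_{uu} + e_{vv}$ has trace $2/l$. In the corner which it defines, the image of $\tilde{S}$ has the symmetric Bernoulli distribution of variance $1/l$, and the image of $\tilde{s}$ has the semicircle distribution of variance $1/l$. Let $c > 0$ be the $W_2$ distance between these two distributions when normalized to have variance one. By \eqref{Weyl},
\[
\norm{\tilde{S} - \tilde{s}}_2^2 \geq \binom{l}{2} \cdot \frac{2}{l} \cdot \frac{c^2}{l} = \Bigl( 1 - \frac{1}{l} \Bigr) c^2.
\]
So the operators stay a fixed distance apart as $l \rightarrow \infty$, although $W_\infty(S, s) \leq 156 \, l^{-1/2}$.
\end{Remark}

\end{document}
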